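# A short proof that Weighted Vertex Cover is solvable in $O^*(1.381^s)$ time and polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shachnai and Zehavi showed that Weighted Vertex Cover can be solved in $O^*(1.381^s)$ time and polynomial space, where $s$ is the minimum number of vertices in a cover that meets the weight bound. Their algorithm has sixteen rules. We give a self-contained proof with one reduction rule, three two-way branchings, and no enumeration of local configurations. The key fact is that, in a graph of maximum degree 3 with a vertex cover of size $k$, any $k+1$ vertices of degree 3 span an edge.

## 1. Introduction

Graphs are finite and simple. A graph is *subcubic* if its maximum degree is at most 3. The notation $O^*$ hides factors polynomial in the input size. Weights are nonnegative reals, and we only add and compare them. For rational weights, all bounds also hold in the bit model.

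**Theorem 1.** *There is a deterministic algorithm that takes a vertex-weighted graph $(G,w)$ and an integer $k\ge0$, and returns a vertex cover of $G$ that weighs no more than any vertex cover with at most $k$ vertices. It runs in $O^*(1.3803^k)$ time and polynomial space.*

The returned cover may have more than $k$ vertices. Given a bound $W$, output this cover if its weight is at most $W$, and NIL otherwise. This solves the problem $k$-WVC of Shachnai and Zehavi, so Theorem 1 gives their main theorem [1, Theorem 1 of the arXiv version] at full strength. Their corollary follows too.

**Corollary 2.** *Suppose that $W$ and all weights are at least 1. Let $s$ be the minimum size of a vertex cover of weight at most $W$, or $s=\min\{W,|V(G)|\}$ if there is none. In $O^*(1.381^s)$ time and polynomial space, one can find such a cover or report that none exists.*

*Proof.* Run the algorithm for $k=0,1,\dots,\min\{\lfloor W\rfloor,|V(G)|\}$, stopping at the first cover of weight at most $W$. If such a cover exists, then $s$ lies in this range and we stop by $k=s$. Otherwise every $k$ tried is at most $s$. ∎

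### Previous work

Niedermeier and Rossmanith [2] obtained the base 1.3954 in polynomial space. Shachnai and Zehavi [1] lowered it to 1.381, using seven reduction rules and nine branching rules. Their proof includes weight-dependent rules for leaves and triangles, brute force on components with up to 100 vertices, an amortized argument for cubic graphs, and a case analysis around vertices of degree 2. I know of no simpler complete proof in the literature.

Branching on a vertex of degree at least 4 gives the base 1.3803 at once. The whole difficulty therefore lies in subcubic graphs. For these, [1] also gives the bound $O^*(1.415^t)$, where $t$ is the minimum size of a vertex cover, and Tsur [3] improved it to $O^*(1.402^t)$. Neither bound is enough for Theorem 1.

Another route uses exact algorithms for sparse instances, since a subcubic graph with a cover of size $k$ has $n_3\le 2k$ vertices of degree 3.

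- The elementary Max 2-CSP algorithm of Scott and Sorkin [4] takes $O^*(2^{n_3/4})$ time. This gives only $O^*(1.415^k)$.
- Gaspers and Sorkin [5], and independently Edwards [6], improved the exponent to $(1/5+o(1))n_3$. This is enough, and on subcubic graphs it is faster than our algorithm. The proof in [5], however, needs the Monien–Preis bisection theorem and a measure-and-conquer analysis that tracks a separator.
- The algorithms of Wahlström [7] and of Huang, Xiao and Chen [8] also beat $2^{n/4}$ on $n$-vertex subcubic graphs, through detailed measure-and-conquer analyses.

Subexponential algorithms for 3-SAT were announced in October 2026. See [9] for their parameterized consequences, including those for Vertex Cover. We use none of the results above.

### What is new

The contribution is the proof, and no running-time record is claimed. We show that the elementary $2^{n_3/4}$ algorithm becomes fast enough if it prefers to branch on an edge of the *original* graph. A degree count shows that such an edge is available as long as more than $k$ variables remain. As a by-product, we get $O^*(1.369^t)$ for subcubic graphs, which implies the subcubic bounds of [1] and [3]. The other results of [1], such as its exponential-space algorithms and its algorithms for other problems, are not treated here.

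The ingredients are familiar. Minimizing out variables with few neighbours is nonserial dynamic programming [10], and we use it as in [4]. Gaspers and Sorkin [11] exploit the difference between simple clauses and general tables in hybrid Max 2-CSP. Using different recurrences in different ranges of a parameter is in the spirit of [7, 12].

## 2. Subcubic graphs

**Proposition 3.** *A minimum-weight vertex cover of a subcubic graph $G$ with $m$ edges can be found in $O^*(1.369^{m/3})$ time and polynomial space.*

Since $m\le 3t$, this includes the bound $O^*(1.369^t)$ mentioned above.

Throughout this section $G$ is fixed. Encode vertex sets as vectors $x\in\{0,1\}^{V(G)}$. The minimum-weight vertex covers are exactly the minimizers of

$$F(x)=\sum_{v\in V(G)}w(v)\,x_v+\sum_{uv\in E(G)}c(x_u,x_v),$$

where $c(0,0)=\infty$ and $c=0$ otherwise.

### Instances

An *instance* $(H,f)$ consists of a graph $H$ with $V(H)\subseteq V(G)$ and a function $f:\{0,1\}^{V(H)}\to[0,\infty]$. The function is stored as a sum of tables: a constant, a table in $x_v$ for each vertex $v$ of $H$, and a table in $(x_u,x_v)$ for each edge $uv$ of $H$. Tables on the same variables are always merged by addition. For $S\subseteq V(H)$, let $N_H(S)$ be the set of vertices outside $S$ that have a neighbour in $S$.

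All our instances arise from $(G,F)$ by two operations.

- **Fix a vertex $v$.** Substitute a value for $x_v$ and delete $v$ from $H$.
- **Eliminate a set $S$ with $1\le|S|\le2$ and $|N_H(S)|\le2$.** Let $g$ be the sum of the tables that involve a vertex of $S$. Replace these tables by $\min_{x_S}g$, which is a table on $N_H(S)$. Delete $S$ from $H$. If $N_H(S)$ consists of two nonadjacent vertices, join them by an edge.

Elimination replaces $f$ by $\min_{x_S}f$, so it preserves the minimum. We record a best $x_S$ for each of the at most four assignments to $N_H(S)$. Any minimizer of the new function then extends to a minimizer of the old one.

Two properties hold throughout.

**(A)** *No degree ever increases.* A vertex gains at most one neighbour in an elimination, and only if it loses a neighbour in $S$.

**(B)** *If $u,v\in V(H)$ are adjacent in $G$, then $f(x)=\infty$ whenever $x_u=x_v=0$.* This holds for $F$, and it remains true when other variables are fixed or minimized out.

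To *reduce* an instance, eliminate sets for as long as possible. In a reduced instance, every set $S$ of one or two vertices has $|N_H(S)|\ge3$. Together with (A), this shows that $H$ is 3-regular or empty. Hence $H$ has an even number of vertices, say $2p$. We call $p$ the *size* of the reduced instance.

**Lemma 4.** *In a reduced instance, fixing one vertex and reducing again lowers the size by at least 2. Fixing two vertices and reducing again lowers it by at least 3.*

*Proof.* Let $S$ be the set of fixed vertices. Once $S$ is deleted, each vertex of $N_H(S)$ has degree at most 2. By (A), none of them survives the reduction. So at least $|S|+3$ vertices disappear, and the size, being an integer, drops by at least $\lceil(|S|+3)/2\rceil$. ∎

Put $r=m/6$.

**Lemma 5.** *Every reduced instance has size $p\le2r$. If $p>r$, then two vertices of $H$ are adjacent in $G$.*

*Proof.* By (A), all $2p$ vertices of $H$ have degree 3 in $G$. Summing these degrees gives $6p\le2m$. If no two of these vertices are adjacent in $G$, then no edge is counted twice, so $6p\le m$. ∎

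### The algorithm

To minimize an instance, first reduce it. If $H$ is now empty, then $f$ is a constant and we are done. Otherwise make two recursive calls, as follows.

1. If some $u,v\in V(H)$ are adjacent in $G$, fix $x_v=1$ in one call, and fix $x_v=0$ and $x_u=1$ in the other.
2. If there is no such pair, choose any $v\in V(H)$. Fix $x_v=1$ in one call and $x_v=0$ in the other.

Keep the better result and extend it to the eliminated variables.

*Proof of Proposition 3.* By (B), the assignments omitted in step 1 have infinite value. Step 2 omits none. So the algorithm finds a minimizer.

Let $\rho=1.325$. Then $\rho<\sqrt2$ and $\rho^3>2.326>\rho+1$. We show by induction on $p$ that the recursion tree of a reduced instance of size $p$ has at most

$$B(p)=2^{r/2}\rho^{\,p-r}$$

leaves.

Suppose that $p\le r$. By Lemma 4, every branch lowers the size by at least 2, so the tree has depth at most $p/2$. The number of leaves is therefore at most

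$$2^{p/2}=2^{r/2}(\sqrt2)^{\,p-r}\le B(p).$$

Suppose that $p>r$. By Lemma 5, step 1 applies. By Lemma 4 and induction, the number of leaves is at most

$$B(p-2)+B(p-3)=\frac{\rho+1}{\rho^3}\,B(p)\le B(p).$$

This completes the induction. By Lemma 5, the whole tree has at most

$$B(2r)=(\sqrt2\,\rho)^{m/6}\le1.369^{m/3}$$

leaves, because $\sqrt2\,\rho<1.874<1.369^2$.

Every operation deletes a vertex, and every stored table has at most four entries. Each finite entry is a sum of weights of distinct vertices, so the numbers stay of polynomial length when the weights are rational. Thus each node takes polynomial time, and a depth-first traversal uses polynomial space. ∎

## 3. Proof of Theorem 1

Write $N(v)$ for the neighbourhood of $v$ in $G$, and $N[v]=N(v)\cup\{v\}$. Define $\mathrm{Cover}(G,k)$ by the first applicable step.

1. If $k<0$, or if $G$ is subcubic and has more than $3k$ edges, return $V(G)$.
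2. If $G$ is subcubic, return a minimum-weight vertex cover, using Proposition 3.
3. Choose a vertex $v$ of degree at least 4, and return the lighter of
$$\{v\}\cup\mathrm{Cover}(G-v,\,k-1)\qquad\text{and}\qquad N(v)\cup\mathrm{Cover}(G-N[v],\,k-4).$$

**Correctness.** The output is always a vertex cover. Let $C$ be a vertex cover with $|C|\le k$. We show by induction on $|V(G)|$ that the output weighs at most $w(C)$.

Step 1 cannot apply, because $k\ge|C|\ge0$ and $C$ covers at most $3k$ edges in a subcubic graph. Step 2 returns an optimal cover. In step 3, if $v\in C$, then $C\setminus\{v\}$ covers $G-v$ with at most $k-1$ vertices. If $v\notin C$, then $N(v)\subseteq C$, and $C\setminus N(v)$ covers $G-N[v]$ with at most $k-4$ vertices. By induction, the corresponding candidate weighs at most $w(C)$.

**Time and space.** Let $\alpha=1.3803$. Then $\alpha^3(\alpha-1)>1$, that is, $\alpha^{-1}+\alpha^{-4}<1$.

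Every call has a parameter $j\ge-4$. Give each leaf of the recursion with parameter $j$ the charge $\alpha^{j+4}\ge1$. A leaf that uses step 2 has at most $3j$ edges, so it takes $O^*(1.369^j)$ time by Proposition 3. Hence the time spent at any leaf is at most its charge times a polynomial.

Since $\alpha^{-1}+\alpha^{-4}<1$, induction shows that the leaves below a call with parameter $k$ have total charge at most $\alpha^{k+4}$. There are fewer internal nodes than leaves, and each takes polynomial time. The total time is therefore $O^*(\alpha^k)$. The recursion has depth at most $|V(G)|$ and each call uses polynomial space, so the total space is polynomial. ∎
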